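\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Psiv}{\boldsymbol{\Psi}}

\begin{document}

\title{A Short Proof of High-SNR Information Rates\\
for Wiener Phase Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-sample receiver for channels with Wiener phase noise and
additive white Gaussian noise is revisited. Ghozlan and Kramer proved
that amplitude modulation attains a pre-log of 1/2 when the oversampling
factor scales as the cube root of the signal-to-noise ratio (SNR). They
also proved, for an approximate model, that phase modulation adds 1/4
when the factor scales as the square root of the SNR. A short proof of
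both theorems is given, with the same inputs, the same oversampling
factors and better additive constants. Each rate is bounded from below
by an input entropy minus the entropy of a Gaussian variable whose
variance is the mean-square error of an explicit estimate. No output
density, special function or exact moment of the filtered phase noise
is needed.
\end{abstract}

\section{Introduction}
The phase of a free-running oscillator or laser drifts, and the drift is
well described by a Wiener process \cite{Demir,FV}. It limits the rates
of coherent radio and optical links at high signal-to-noise ratio (SNR).

With one sample per symbol, such links are usually modeled as
\begin{align}
Y_k = X_k e^{j\Theta_k} + N_k \label{eq:one}
\end{align}
with input $X_k$, phase noise $\Theta_k$ and Gaussian noise $N_k$.
Lapidoth \cite{Lapidoth} found that the capacity pre-log is 1/2 for
stationary ergodic phase noise with a finite entropy rate. Barletta and
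Rini \cite{BRgap} determined the capacity of \eqref{eq:one} with Wiener
phase noise to within a constant.

The model \eqref{eq:one} leaves out the receive filter, which turns phase
fluctuations into fading \cite{FV}. Ghozlan and Kramer
\cite{GK13,GK14,GK} therefore started from the \emph{waveform} channel
and took $L$ filtered samples per symbol. The two main theorems of
\cite{GK} give a pre-log of 1/2 with $L\propto\SNR^{1/3}$ and, if the
fading is neglected, a pre-log of 3/4 with $L\propto\SNR^{1/2}$.
Barletta and Kramer \cite{BK} obtained the pre-log 3/4 with the fading
included. For the model without fading, Barletta and Rini gave a
matching upper bound \cite{BRdof} and lower bounds for Gaussian inputs
\cite{BRover}.

The proofs in \cite{GK,BK} use auxiliary channels. For the amplitude,
they evaluate the output density of a Gaussian channel with
input-dependent variance, and they use the exact asymptotic variance of
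the fading. For the phase, they use a Tikhonov density, a Bessel function
bound and several error function estimates for the angle of a noisy
phasor.

We prove both theorems of \cite{GK} without these tools. We estimate
$|X_k|^2$ and $\arg X_k$ from the output, bound the two mean-square
errors, and use that Gaussian variables maximize entropy. The only facts
needed about the fading and the phasor come from the inequalities
$2-2\cos x\le x^2$ and $|\arg(1+z)|\le\pi|z|$.

The receiver statistics are those of \cite{GK}, and energy detection
after a wide filter goes back to Foschini, Greenstein and Vannucci
\cite{FGV}. Bounding an equivocation by an estimation error is classical
\cite[Ch.~8]{CT}; M\'edard \cite{Medard} used it for fading channels. The
closest argument that we know of is in \cite{BRgap}, which applies the
Gaussian entropy bound to the energy and phase of the output of
\eqref{eq:one}. Its amplitude bound relies on $|Y_k|^2$ being
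exponential, which holds for one sample and a Gaussian input. We expand
the mutual information on the input side, so the law of the output plays
no role.

Sec.~\ref{sec:wave} and Sec.~\ref{sec:dt} set up the models, and
Sec.~\ref{sec:high} states the theorems. Sec.~\ref{sec:disc} comments on
the constants and gives an extension, and Sec.~\ref{sec:conc} concludes.
The Appendices contain the proofs.

\section{Waveform Phase Noise Channel}\label{sec:wave}
Throughout, $j=\sqrt{-1}$, logarithms are natural, $\arg(\cdot)$ takes
values in $[-\pi,\pi)$, and $X^b=(X_1,\ldots,X_b)$. The channel maps a
waveform $X(t)$ to
\begin{align}
R(t)=X(t)e^{j\Theta(t)}+N(t)
\end{align}
where $N(t)$ is circularly-symmetric white Gaussian noise with spectral
density $\sigma_N^2$. The Wiener process $\Theta(t)$ starts from a
uniform phase, and its increment over a time $\tau$ has variance
$2\pi\beta\tau$, where $0<\beta<\infty$ is the linewidth. The input and
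the two noise processes are mutually independent.

\section{Discrete-time Models}\label{sec:dt}
\subsection{Transmitter}
The symbols $X_1,\ldots,X_b$ modulate unit-energy rectangular pulses of
fixed duration $T_s$, i.e., $X(t)=X_m/\sqrt{T_s}$ for
$(m-1)T_s\le t<mT_s$. Their average energy is at most $P$, and
$\SNR\equiv P/\sigma_N^2$.\footnote{This is the definition in
\cite{GK14}. It agrees with \cite{GK} for $T_s=1$, which is the
normalization of the proofs there. It makes the channel depend on $T_s$
only through $\beta T_s$.} We scale the signals so that $\sigma_N^2=1$
and $P=\SNR$.

\subsection{Multi-sample Receiver}
The receiver integrates $R(t)$ over consecutive intervals of length
$\Delta=T_s/L$ and divides by $\sqrt{\Delta}$. This gives
\begin{align}
Y_k=\frac{X_{\lceil k/L\rceil}}{\sqrt L}\,e^{j\Theta_k}F_k+N_k,
\quad k=1,\ldots,bL \label{eq:full}
\end{align}
where the $N_k$ are independent and identically distributed (i.i.d.)
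circularly-symmetric Gaussian variables of variance 1,
$\Theta_k\equiv\Theta((k-1)\Delta)$, and
\begin{align}
F_k&\equiv\int_0^1 e^{jB_k(u)}\,du \label{eq:F}\\
B_k(u)&\equiv\Theta((k-1+u)\Delta)-\Theta_k .
\end{align}
The processes $B_k(\cdot)$ are Wiener increments over disjoint intervals
of equal length. They are therefore i.i.d., and so are the $F_k$. The
variable $B_k(u)$ is Gaussian with mean 0 and variance $\sigma_W^2u$,
where
\begin{align}
\sigma_W^2\equiv 2\pi\beta T_s/L . \label{eq:sigma}
\end{align}
In particular, $W_k\equiv\Theta_k-\Theta_{k-1}$ has mean 0 and variance
$\sigma_W^2$.

\subsection{Information Rates}
Let $\Y_m$ collect the $L$ samples of symbol $m$, and write
$X_{A,m}\equiv|X_m|$ and $\Phi_{X,m}\equiv\arg X_m$. The rates of
amplitude and phase modulation are
\begin{align}
I(X_A;Y)&\equiv\liminf_{b\to\infty}\frac1b I(X_A^b;\Y^b)\\
I(\Phi_X;Y|X_A)&\equiv\liminf_{b\to\infty}\frac1b
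I(\Phi_X^b;\Y^b|X_A^b).
\end{align}
By the chain rule, the capacity $C(\SNR)$ is at least their sum. We use
lower limits so that no limit needs to be assumed to exist.

\section{High-SNR Information Rates}\label{sec:high}
Both proofs rest on one standard bound. Let $A$ be a real random variable
with a density, let $\hat A$ be a function of an observation $O$, and
suppose $\E[(A-\hat A)^2]\le D$. Then
\begin{align}
h(A|O)&=h(A-\hat A\,|\,O)\nonumber\\
&\le h(A-\hat A)\le\frac12\log(2\pi eD). \label{eq:tool}
\end{align}
The three steps hold because differential entropy is invariant under
translation, is not increased by conditioning, and is maximized for a
given second moment by a Gaussian density \cite[Sec.~8.6]{CT}. The same
steps apply if $A$ is an angle in $[-\pi,\pi)$ and $A-\hat A$ is reduced
modulo $2\pi$ to that interval, because rotations also preserve entropy.

\begin{theorem}[Amplitude Modulation]\label{thm:amp}
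In the model \eqref{eq:full}, let
$L=\lceil\sqrt[3]{(\beta T_s)^2\SNR}\,\rceil$, and let the variables
$|X_m|^2-P/2$ be i.i.d.\ exponential with mean $P/2$. Then
\begin{align}
\liminf_{\SNR\to\infty}\Big[I(X_A;Y)-\frac12\log\SNR\Big]
\ge-\frac32-\frac12\log(8\pi). \label{eq:T1}
\end{align}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:amp}. It estimates $|X_m|^2$ from the
energy of $\Y_m$.
\end{IEEEproof}

Theorem~\ref{thm:amp} implies \cite[Theorem~1]{GK}, which has the same
hypotheses and the smaller right-hand side
$-2-\frac12\log(8\pi)-\pi^2/45$. In particular, the capacity pre-log of
\eqref{eq:full} is at least 1/2.

The approximate model of \cite{GK} replaces $F_k$ by 1:
\begin{align}
\Psi_k=\frac{X_{\lceil k/L\rceil}}{\sqrt L}\,e^{j\Theta_k}+N_k .
\label{eq:approx}
\end{align}
Its blocks $\Psiv_m$ and its rates are defined as for $Y$.

\begin{theorem}[Phase Modulation]\label{thm:phase}
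In the model \eqref{eq:approx}, let
$L=\lceil\sqrt{\pi\beta T_s\SNR}/2\rceil$. Let the amplitudes be as in
Theorem~\ref{thm:amp}, and let the phases be i.i.d.\ uniform and
independent of the amplitudes. Then
\begin{align}
\liminf_{\SNR\to\infty}\Big[I(X_A;\Psi)-\frac12\log\SNR\Big]
\ge-\frac12\log(8\pi) \label{eq:T2a}
\end{align}
and
\begin{align}
&\liminf_{\SNR\to\infty}\Big[I(\Phi_X;\Psi|X_A)-\frac14\log\SNR\Big]
\nonumber\\
&\qquad\ge-\frac14\log(16\pi\beta T_s)-\frac12. \label{eq:T2b}
\end{align}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:phase}. It estimates $\Phi_{X,m}$ from
the two samples next to a symbol boundary.
\end{IEEEproof}

Theorem~\ref{thm:phase} implies \cite[Theorem~2]{GK}, which has the same
hypotheses and the smaller right-hand sides $-2-\frac12\log(8\pi)$ and
$-\frac14\log(64\pi\beta T_s)-\frac12$. Adding \eqref{eq:T2a} and
\eqref{eq:T2b} shows that the capacity pre-log of \eqref{eq:approx} is at
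least 3/4.

\section{Discussion}\label{sec:disc}
\begin{enumerate}
\item
Lemma~\ref{lem:fading} bounds $\Var(|F_1|^2)$ by $\sigma_W^4$, whereas
the exact asymptotic value is $\sigma_W^4/45$ \cite{GK}. The crude bound
suffices because the fading enters our rate bound inside a logarithm. In
\cite{GK} it enters linearly, which produces the term $\pi^2/45$. We do
not claim that our constants are optimal.

\item
The method also treats phase modulation in the full model
\eqref{eq:full}. Take the input of Theorem~\ref{thm:phase}, let
$k=(m-1)L$, and for $i=k,k+1$ write
\[
Y_i=\frac{X_{\lceil i/L\rceil}}{\sqrt L}\,e^{j\Theta_{k+1}}(1+Z_i').
\]
Then $Z_i'$ is the sum of $e^{j(\Theta_i-\Theta_{k+1})}F_i-1$ and an
uncorrelated noise term of power at most $2L/P$. The first term is
distributed as $F_1-1$ (for $i=k$, reverse time), so
Lemma~\ref{lem:fading} gives $\E[|Z_i'|^2]\le\sigma_W^2/2+2L/P$. The
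estimate \eqref{eq:phihat}, with $Y$ in place of $\Psi$, has the error
$\arg(1+Z'_{k+1})-\arg(1+Z'_k)$ modulo $2\pi$. By Lemma~\ref{lem:arg}
and $(u-v)^2\le2u^2+2v^2$, the bound \eqref{eq:phaserate} thus holds for
$Y$ with $D_\Phi$ replaced by $2\pi^2(\sigma_W^2+4L/P)$.

For $L=\lceil\SNR^\alpha\rceil$ and $0<\alpha\le1/2$, this gives a phase
pre-log of at least $\alpha/2$, while \eqref{eq:amprate} and
Lemma~\ref{lem:fading} give an amplitude pre-log of at least
$\min(3\alpha/2,1/2)$. These are the pre-logs of Barletta and Kramer
\cite{BK}, including 3/4 at $\alpha=1/2$. Their bound on
$\E[|F_1|^{-2}]$ is not needed.
\end{enumerate}

\section{Conclusion}\label{sec:conc}
The two high-SNR theorems of \cite{GK} follow from the mean-square errors
of an energy detector and a differential phase detector. Two elementary
inequalities control these errors, and the Gaussian entropy bound turns
them into rates.

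\appendices

\section{Amplitude Modulation}\label{app:amp}
We prove Theorem~\ref{thm:amp}. The variables $X_{P,m}\equiv|X_m|^2$ are
shifted exponentials, so that
\begin{align}
h(X_P)=\log\frac{eP}{2},\quad \E[X_P]=P,\quad \E[X_P^2]=\frac{5P^2}{4}.
\label{eq:input}
\end{align}
Fix a symbol and drop its index. With sums taken over its $L$ samples,
define
\begin{align}
V\equiv\sum_k|Y_k|^2,\qquad G\equiv\frac1L\sum_k|F_k|^2
\end{align}
and $\mu\equiv\E[G]=\E[|F_1|^2]$. Lemma~\ref{lem:fading} shows that
$\mu\to1$ as $L\to\infty$, so we may assume $\mu>0$.

For a constant $s$, the variable
$|s+N_k|^2=|s|^2+2\Re[s^*N_k]+|N_k|^2$ has mean $|s|^2+1$ and variance
$2|s|^2+1$. Hence, given the input and the phase noise, $V$ has mean
$X_PG+L$ and variance $2X_PG+L$. We have
\begin{align}
&\E[(V-L-\mu X_P)^2]\nonumber\\
&\stackrel{(a)}{=}\E[2X_PG+L]+\E[X_P^2(G-\mu)^2]\nonumber\\
&\stackrel{(b)}{\le}2P+L+\frac{5P^2}{4L}\Var(|F_1|^2)\;\equiv\;D_A .
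\label{eq:DA}
\end{align}
Step $(a)$ splits the conditional second moment into a variance and a
squared mean. Step $(b)$ uses \eqref{eq:input}, $\mu\le1$, the
independence of $X_P$ and $G$, and that the $F_k$ are i.i.d.

The estimate $(V-L)/\mu$ of $X_P$ thus has mean-square error at most
$D_A/\mu^2$. For every $b$, it follows that
\begin{align}
\frac1b I(X_A^b;\Y^b)
&\stackrel{(a)}{=}h(X_P)-\frac1b\sum_{m=1}^b
h(X_{P,m}|\Y^b,X_P^{m-1})\nonumber\\
&\stackrel{(b)}{\ge}\log\frac{eP}{2}
-\frac12\log\frac{2\pi eD_A}{\mu^2}\nonumber\\
&=\frac12\log\frac{P}{8\pi}+\frac12\log\frac{e\mu^2}{D_A/P}
\label{eq:amprate}
\end{align}
where $(a)$ is the chain rule for the i.i.d.\ sequence $X_P^b$, which is
in one-to-one correspondence with $X_A^b$, and $(b)$ is \eqref{eq:tool}.

The choice of $L$ in Theorem~\ref{thm:amp} gives
$L^3\ge(\beta T_s)^2P$. Lemma~\ref{lem:fading} and \eqref{eq:sigma} then
yield
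\begin{align}
\frac{D_A}{P}\le2+\frac LP+\frac{5\pi^2(\beta T_s)^2P}{L^3}
\le2+\frac LP+5\pi^2 .
\end{align}
As $P\to\infty$, we have $L/P\to0$ and $\mu\to1$. Since
$2+5\pi^2<52<e^4$, the last term of \eqref{eq:amprate} eventually exceeds
$-3/2$. This proves \eqref{eq:T1}.

\begin{remark}
The three terms of $D_A$ are due to the beating of signal and noise, the
noise energy, and the fading. The fading term is $O(P^2/L^3)$, and the
cube-root rule brings it down to the order of the first term.
\end{remark}

\section{Phase Modulation}\label{app:phase}
We prove Theorem~\ref{thm:phase}. The derivation of \eqref{eq:amprate}
is valid for any $L$ and also for $F_k=1$, in which case $\mu=1$ and
$D_A/P=2+L/P\to2$. Since $e>2$, this proves \eqref{eq:T2a}.

For the phase, write \eqref{eq:approx} as
\begin{align}
\Psi_k=\frac{X_{\lceil k/L\rceil}}{\sqrt L}\,e^{j\Theta_k}(1+Z_k),
\quad Z_k\equiv\frac{\sqrt L\,N_k}{X_{\lceil k/L\rceil}e^{j\Theta_k}}
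\end{align}
and let $E_k\equiv\arg(1+Z_k)$. Condition on the input and the phase
noise. The $Z_k$ are then independent and circularly-symmetric Gaussian,
with variances $L/|X_{\lceil k/L\rceil}|^2\le2L/P$. The $E_k$ are
therefore conditionally independent. They have conditional mean 0 because
$Z_k$ and $Z_k^*$ have the same conditional law, and Lemma~\ref{lem:arg}
gives $\E[E_k^2]\le2\pi^2L/P$.

For $m\ge2$, set $k=(m-1)L$ and estimate $\Phi_{X,m}$ by
\begin{align}
\hat\Phi_m&\equiv\Phi_{X,m-1}+\arg\Psi_{k+1}-\arg\Psi_k
\label{eq:phihat}\\
&=\Phi_{X,m}+W_{k+1}+E_{k+1}-E_k\pmod{2\pi}.\nonumber
\end{align}
The three error terms are orthogonal by the preceding paragraph, and
reducing a number to $[-\pi,\pi)$ does not increase its magnitude. The
reduced error thus has mean square at most
\begin{align}
D_\Phi\equiv\sigma_W^2+4\pi^2L/P .
\end{align}
We obtain
\begin{align}
&I(\Phi_X^b;\Psiv^b|X_A^b)\nonumber\\
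&\stackrel{(a)}{=}\sum_{m=1}^b\Big[\log(2\pi)
-h(\Phi_{X,m}|\Psiv^b,X_A^b,\Phi_X^{m-1})\Big]\nonumber\\
&\stackrel{(b)}{\ge}\frac{b-1}{2}\,\log\frac{2\pi}{eD_\Phi}.
\label{eq:phaserate}
\end{align}
Step $(a)$ is the chain rule for i.i.d.\ uniform phases that are
independent of $X_A^b$. Step $(b)$ drops the non-negative term $m=1$ and
applies \eqref{eq:tool} to the other terms.

The choice of $L$ in Theorem~\ref{thm:phase} gives
$L/\sqrt P\to\sqrt{\pi\beta T_s}/2$, so that
\begin{align}
\lim_{P\to\infty}\sqrt P\,D_\Phi=(4+2\pi^2)\sqrt{\pi\beta T_s}
<8\pi\sqrt{\pi\beta T_s}. \label{eq:Dlimit}
\end{align}
Divide \eqref{eq:phaserate} by $b$ and let $b\to\infty$. By
\eqref{eq:Dlimit}, for all large $P$ we have
\begin{align}
I(\Phi_X;\Psi|X_A)\ge\frac12\log\frac{\sqrt P}{4e\sqrt{\pi\beta T_s}}
\end{align}
which proves \eqref{eq:T2b}.

\begin{remark}
Shorter samples reduce the phase drift $\sigma_W^2\propto1/L$ but raise
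the noise term, which is proportional to $L/P$. The square-root rule
balances the two.
\end{remark}

\section{Supporting Lemma for Appendix~\ref{app:amp}}
\begin{lemma}\label{lem:fading}
The fading \eqref{eq:F} satisfies $|F_1|\le1$ and
\begin{align}
\E[1-|F_1|^2]+\E[|1-F_1|^2]&\le\sigma_W^2/2 \label{eq:L1}\\
\Var(|F_1|^2)&\le\sigma_W^4 . \label{eq:L2}
\end{align}
\end{lemma}
\begin{IEEEproof}
An average of unit phasors has magnitude at most 1. From
$2-2\cos x\le x^2$ we get
\begin{align}
(1-|F_1|^2)+|1-F_1|^2=2-2\Re[F_1]\le\int_0^1B_1(u)^2\,du .
\label{eq:key}
\end{align}
Taking expectations gives \eqref{eq:L1}. Both terms on the left of
\eqref{eq:key} are non-negative, so the Cauchy--Schwarz inequality gives
\begin{align*}
\Var(|F_1|^2)&\le\E[(1-|F_1|^2)^2]\le\int_0^1\E[B_1(u)^4]\,du\\
&=\int_0^13\sigma_W^4u^2\,du=\sigma_W^4
\end{align*}
which is \eqref{eq:L2}.
\end{IEEEproof}

\section{Supporting Lemma for Appendix~\ref{app:phase}}
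\begin{lemma}\label{lem:arg}
Every complex $z\ne-1$ satisfies $|\arg(1+z)|\le\pi|z|$.
\end{lemma}
\begin{IEEEproof}
Write $1+z=re^{j\theta}$ with $r>0$ and $|\theta|\le\pi$. Then
\[
|z|=|re^{j\theta/2}-e^{-j\theta/2}|\ge(r+1)\,|\sin(\theta/2)|
\ge|\theta|/\pi
\]
where we kept only the imaginary part and then used $\sin x\ge2x/\pi$
for $0\le x\le\pi/2$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Demir}
A.~Demir, A.~Mehrotra, and J.~Roychowdhury, ``Phase noise in
oscillators: A unifying theory and numerical methods for
characterization,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~47, no.~5,
2000.

\bibitem{FV}
G.~J. Foschini and G.~Vannucci, ``Characterizing filtered light waves
corrupted by phase noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~34,
no.~6, 1988.

\bibitem{Lapidoth}
A.~Lapidoth, ``On phase noise channels at high SNR,'' in \emph{Proc.
IEEE Inf. Theory Workshop}, 2002, pp.~1--4.

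\bibitem{BRgap}
L.~Barletta and S.~Rini, ``Capacity of discrete-time Wiener phase noise
channels to within a constant gap,'' arXiv:1701.04982, 2017.

\bibitem{GK13}
H.~Ghozlan and G.~Kramer, ``On Wiener phase noise channels at high
signal-to-noise ratio,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory},
2013, arXiv:1301.6923.

\bibitem{GK14}
H.~Ghozlan and G.~Kramer, ``Phase modulation for discrete-time Wiener
phase noise channels with oversampling at high SNR,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 2014, arXiv:1405.2605.

\bibitem{GK}
H.~Ghozlan and G.~Kramer, ``Models and information rates for Wiener
phase noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4,
2017, arXiv:1503.03130.

\bibitem{BK}
L.~Barletta and G.~Kramer, ``Lower bound on the capacity of
continuous-time Wiener phase noise channels,'' in \emph{Proc. IEEE Int.
Symp. Inf. Theory}, 2015, arXiv:1503.03223.

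\bibitem{BRdof}
L.~Barletta and S.~Rini, ``Capacity outer bound and degrees of freedom
of Wiener phase noise channels with oversampling,'' arXiv:1705.08148,
2017.

\bibitem{BRover}
L.~Barletta and S.~Rini, ``On the capacity of the oversampled Wiener
phase noise channel,'' arXiv:2001.07485, 2020.

\bibitem{FGV}
G.~J. Foschini, L.~J. Greenstein, and G.~Vannucci, ``Noncoherent
detection of coherent lightwave signals corrupted by phase noise,''
\emph{IEEE Trans. Commun.}, vol.~36, no.~3, 1988.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory},
2nd~ed. Wiley, 2006.

\bibitem{Medard}
M.~M\'edard, ``The effect upon channel capacity in wireless
communications of perfect and imperfect knowledge of the channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, no.~3, 2000.

\end{thebibliography}
\end{document}
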